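\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sph}{\mathcal{S}^{d-1}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\mn}{^{[n]}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\bs}{\bar s}
\newcommand{\bu}{\bar u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Equivalence Principle for Random Inner-Product Kernel Matrices with Polynomial Scalings}
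\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Yau determined the limiting spectrum of the kernel matrix of $n$ independent uniform points on the sphere in $\R^d$ when $n/d^\ell$ has a positive limit for some integer $\ell\ge1$. It is the free convolution of a shifted Marchenko--Pastur law and a semicircle law. We give a short proof of their theorem, including its rate of convergence and its extensions to general kernels and Gaussian data.

The proof follows one trace of the resolvent for each Gegenbauer component of the kernel. The addition theorem gives a linear equation for each trace, and the Poincar\'e inequality on the sphere bounds the error. All degrees are treated in the same way, and no estimate on the operator norm of the kernel matrix is needed. For polynomial kernels, the argument gives a self-consistent equation that holds for all $n$ and $d$ with error $O(d^{-1}+n^{-1/2})$.
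\end{abstract}

\tableofcontents

\section{Introduction}

Take independent points $x_1,\dots,x_n$, each uniformly distributed on the unit sphere $\sph\subset\R^d$, and a measurable function $f_d:\R\to\R$. The associated inner-product kernel matrix is the $n\times n$ matrix $A=A[f_d]$ given by
\begin{equation}\label{eq:A}
A_{ij}=\begin{cases} n^{-1/2} f_d(\sqrt d\,x_i\tran x_j) & \text{if } i\ne j,\\ 0&\text{if } i=j.\end{cases}
\end{equation}
Such matrices arise in kernel methods and in covariance thresholding. Cheng and Singer \cite{CS} found their limiting spectral distribution when $n$ is proportional to $d$. Lu and Yau \cite{LY} treated $n/d^\ell\to\kappa\in(0,\infty)$ for every integer $\ell\ge1$. Their \emph{equivalence principle} says that $A$ has the same limiting spectrum as a linear combination of a shifted Wishart matrix and an independent Wigner matrix.

The difficulty is that a column of $A$ is correlated with the minor obtained by deleting it. In \cite{LY} this correlation is removed by changing coordinates on the sphere and re-expanding the minor in dimension $d-1$. The expansion produces five error matrices, and controlling them requires operator norm bounds obtained from high moments of the components of $A$.

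In this paper the minor is left as it is. We condition on it and regard the Schur complement as a function of the one remaining point of the sphere. The addition theorem gives its mean exactly. Its gradient is controlled by a sum of independent $d\times d$ matrices, so the Poincar\'e inequality and a second-moment computation show that its variance is small. These two facts close a system of scalar equations, one for each degree, and the system can be solved by hand.

No result of \cite{LY} is used. For the matrix $A$, we quote textbook facts on spherical harmonics, McDiarmid's inequality, and Brouwer's fixed point theorem. The limiting spectrum of the Gaussian comparison matrix is classical, and we quote it as well.

Section~\ref{sec:results} states the results, explains the mechanism, and deduces the case of general kernels from that of polynomials. Section~\ref{sec:related} describes earlier work and the ideas borrowed from it. The polynomial case is proved in Section~\ref{sec:proof}, and Gaussian data are treated in Section~\ref{sec:gauss}. Section~\ref{sec:summary} discusses the scope of the method. Three short appendices supply standard tools.

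\subsection{Notation}

\emph{Parameters}: We take $n\ge2$ and $d\ge3$. The spectral parameter $z$ lies in the upper half-plane $\C_+$, and $\eta=\im z$. We fix $\tau>0$ and always assume $|\re z|\le\tau^{-1}$ and $\tau\le\eta\le\tau^{-1}$. The basic error size is
\[
\delta=\frac1d+\frac1{\sqrt n}.
\]
Positive constants $C,c$, and those implicit in $O(\cdot)$, may depend on the parameters that are fixed in the statement at hand, but never on $n$, $d$ or $z$.

\emph{Probability}: We write $\xi=\sqrt d\,x_1\tran x_2$ and $\|\varphi\|_p=(\EE|\varphi(\xi)|^p)^{1/p}$. The symbol $\EE_n$ denotes expectation over $x_n$ alone, and $\Var_n X=\EE_n|X-\EE_nX|^2$. A GOE matrix is distributed as $(X+X\tran)/\sqrt{2n}$, where $X$ is $n\times n$ with independent standard normal entries.

\emph{Vectors and matrices}: The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_\op$ and $\|\cdot\|_\Fr$. Transposes carry no complex conjugation. For a real symmetric $n\times n$ matrix $S$, the Stieltjes transform is $s_S(z)=\frac1n\tr(S-z)^{-1}$. We often use $\|(S-z)^{-1}\|_\op\le1/\eta$ and $|\tr XY|\le\|X\|_\Fr\|Y\|_\Fr$.

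\section{The Equivalence Principle}\label{sec:results}

\subsection{Polynomial Kernels}

Let $q_0,q_1,\dots$ be the orthonormal polynomials for the law of $\xi$, with positive leading coefficients. These are the normalized Gegenbauer polynomials, and they depend on $d$. Let $N_k$ be the dimension of the space of spherical harmonics of degree $k$. For fixed real numbers $\mu_0,\dots,\mu_L$, consider
\begin{equation}\label{eq:poly}
f_d=\sum_{k=0}^L\mu_kq_k,\qquad\text{so that}\qquad A=\sum_{k=0}^L\mu_kA_k,\quad A_k=A[q_k].
\end{equation}
For $1\le\ell\le L$, the comparison matrix of \cite{LY} is
\[
B=\frac{\mu_\ell}{\sqrt{nN}}\,(W\tran W-NI)+\sum_{k=\ell+1}^L\mu_kB_k .
\]
Here $N=d^\ell/\ell!+o(d^\ell)$, the $N\times n$ matrix $W$ has independent standard normal entries, the $B_k$ are GOE matrices, and all these matrices are independent.

\begin{theorem}\label{thm:main}
Fix $\kappa,\tau>0$, integers $1\le\ell\le L$, and real numbers $\mu_0,\dots,\mu_L$. Let $f_d$ be given by \eqref{eq:poly}, and assume $n/d^\ell=\kappa+O(d^{-1/2})$. Put
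\[
\gamma_a=\mu_\ell^2,\qquad\gamma_b=\mu_\ell\sqrt{\ell!\,\kappa},\qquad\gamma_c=\sum_{k=\ell+1}^L\mu_k^2 .
\]
The equation
\begin{equation}\label{eq:m}
\frac1m+z+\frac{\gamma_am}{1+\gamma_bm}+\gamma_cm=0
\end{equation}
has exactly one solution $m=m(z)$ in $\C_+$, and the following hold.
\begin{enumerate}
\item[(a)] $|\EE s_A(z)-m(z)|\le Cd^{-1/2}$.
\item[(b)] For all $\varepsilon,D>0$ and all sufficiently large $d$,
\[
\PP\big(|s_A(z)-m(z)|\ge d^{-1/2+\varepsilon}\big)\le d^{-D}.
\]
\item[(c)] Almost surely, $s_A(z)\to m(z)$ and $s_B(z)\to m(z)$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) make up \cite[Theorem 1]{LY}. The proof also gives a statement in which $n$ and $d$ are unrelated. Define
\begin{equation}\label{eq:R}
t_k=\mu_k\sqrt{n/N_k},\qquad R_{n,d}(m)=\sum_{k=0}^L\frac{\mu_k^2\,m}{1+t_km}.
\end{equation}

\begin{theorem}\label{thm:finite}
Fix $\tau>0$ and $\mu_0,\dots,\mu_L$, and let $f_d$ be given by \eqref{eq:poly}. For all $n$ and $d$, the equation $1/m+z+R_{n,d}(m)=0$ has exactly one solution $m_{n,d}(z)$ in $\C_+$, and
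\[
|\EE s_A(z)-m_{n,d}(z)|\le C\Big(\frac1d+\frac1{\sqrt n}\Big).
\]
\end{theorem}

\begin{remark}
The equation in Theorem~\ref{thm:finite} is the one derived heuristically in \cite[Section 2.2]{LY} by treating the spherical harmonics as independent variables. When $n\asymp d^\ell$ with $\ell\ge2$, its solution approximates $\EE s_A$ to order $1/d$.
\end{remark}

\subsection{A Heuristic Explanation of the Proof}

Let $G=(A-z)^{-1}$ and $s=s_A(z)$, and introduce the traces
\begin{equation}\label{eq:u}
u_k=\frac1n\tr(GA_k),\qquad 0\le k\le L.
\end{equation}
Since $GA=I+zG$, they satisfy the exact relation
\begin{equation}\label{eq:sum}
1+zs=\sum_{k=0}^L\mu_ku_k .
\end{equation}
Block inversion gives $(GA_k)_{nn}=-G_{nn}Q_k$, where $Q_k$ is a bilinear form in the last columns of $A$ and $A_k$. The average of $Q_k$ over $x_n$ turns out to be close to $\mu_ks+t_ku_k$. No other degree appears in this average, because harmonics of different degrees are orthogonal. If $Q_k$ may be replaced by its average, then summing over the diagonal gives
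\[
u_k\approx-s(\mu_ks+t_ku_k),\qquad\text{that is,}\qquad u_k\approx-\frac{\mu_ks^2}{1+t_ks}.
\]
Inserting this in \eqref{eq:sum} gives the equation of Theorem~\ref{thm:finite}.

The scaling $n\approx\kappa d^\ell$ enters only at this point. For $k<\ell$ the ratio $n/N_k$ diverges, and the $k$th term of $R_{n,d}$ disappears. For $k>\ell$ the ratio tends to zero, which leaves the semicircular term $\mu_k^2m$. The degree $k=\ell$ gives the Marchenko--Pastur term.

\subsection{General Nonlinear Kernels}

Let $w$ be the standard normal density, $h_0,h_1,\dots$ its orthonormal (Hermite) polynomials, and $w_d$ the density of $\xi$. The following hypothesis is Assumption~1 of \cite{LY}.

\begin{assumption}\label{as:f}
There are real numbers $\mu_0,\mu_1,\dots$ with $\sigma^2=\sum_k\mu_k^2<\infty$ such that, as $d\to\infty$,
\[
\int f_dh_kw\to\mu_k\ \text{ for every }k,\qquad\int f_d^2w\to\sigma^2,\qquad\int f_d^2\,|w-w_d|\to0 .
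\]
\end{assumption}

\begin{theorem}[{\cite[Theorem 2]{LY}}]\label{thm:general}
Fix $\kappa,\tau>0$ and an integer $\ell\ge1$. Suppose that $n/d^\ell=\kappa+O(d^{-1/2})$ and that Assumption~\ref{as:f} holds. Then $s_A(z)\to\widehat m(z)$ almost surely, where $\widehat m(z)\in\C_+$ solves \eqref{eq:m} with $\gamma_c$ replaced by $\widehat\gamma_c=\sigma^2-\sum_{k\le\ell}\mu_k^2$.
\end{theorem}

\begin{proof}
Fix $L\ge\ell$ and put
\[
p_d=\sum_{k\le L}\mu_kq_k,\qquad p=\sum_{k\le L}\mu_kh_k,\qquad\varepsilon_L^2=\sum_{k>L}\mu_k^2 .
\]
By Appendix~\ref{app:sphere}, the coefficients of $p_d$ converge to those of $p$, and the moments of $w_d$ converge to those of $w$. Hence $\int p_d^2w_d\to\sigma^2-\varepsilon_L^2$. Assumption~\ref{as:f} gives $\int f_d^2w_d\to\sigma^2$ and $\int f_dp\,w\to\sigma^2-\varepsilon_L^2$. By Cauchy--Schwarz,
\[
\Big|\int f_dp_dw_d-\int f_dp\,w\Big|\le\Big(\int f_d^2|w_d-w|\int p_d^2(w_d+w)\Big)^{1/2}+\Big(\int f_d^2w\int(p_d-p)^2w\Big)^{1/2}\to0 .
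\]
Expanding the square, we conclude that $\int(f_d-p_d)^2w_d\to\varepsilon_L^2$.

Let $m_L$ solve \eqref{eq:m} with $\gamma_c=\widehat\gamma_c-\varepsilon_L^2$. Theorem~\ref{thm:main}(a) for the kernel $p_d$, together with Lemma~\ref{lem:pert}(b), gives $\limsup_d|\EE s_A-m_L|\le\varepsilon_L/\eta^2$. The number $m_L$ satisfies the equation for $\widehat m$ with error $\varepsilon_L^2m_L$, so Lemma~\ref{lem:stab} gives $|m_L-\widehat m|\le4\varepsilon_L^2/\eta^3$. Letting $L\to\infty$ shows that $\EE s_A\to\widehat m$. Finally, $s_A-\EE s_A\to0$ almost surely by Lemma~\ref{lem:pert}(a) and the Borel--Cantelli lemma.
\end{proof}

\section{Related Work}\label{sec:related}

\emph{The linear regime}: The expansion of the kernel in orthogonal polynomials is due to Cheng and Singer \cite{CS}. So is the passage from polynomials to general kernels by $L^2$ approximation, which is also used in \cite{LY} and which we followed above. Do and Vu \cite{DV} extended the result to other data distributions. Fan and Montanari \cite{FM} studied the norm and identified the limit as a free convolution.

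\emph{The polynomial regime}: Besides the original proof \cite{LY}, the closest work is that of Dubova, Lu, McKenna and Yau \cite{DLMY}. They allow independent coordinates with all moments finite, as well as non-integer $\ell$. Their proof replaces $A$ by a generalized sample covariance matrix of monomial features and analyzes a block linearization through resolvent identities and Ward-type inequalities. They also close their equations with an auxiliary trace, a role played here by the $u_k$. Misiakiewicz \cite{Mis} proved the Marchenko--Pastur law for the single component $A_\ell$, and Cheng and Mikulincer \cite{CM} recently proved it for tensor powers of a class of exchangeable vectors. The identity \eqref{eq:repro}, from which we compute means, underlies the moment estimates of Ghorbani, Mei, Misiakiewicz and Montanari \cite{GMMM}.

\emph{Concentration of quadratic forms}: Deriving a spectral law from the concentration of quadratic forms is a well-established strategy; see Bai and Zhou \cite{BZ}, El Karoui \cite{EK}, and, for local laws in the proportional regime, Ma and Misiakiewicz \cite{MM}. Louart, Liao and Couillet \cite{LLC} and Wang and Zhu \cite{WZ} obtained such concentration for nonlinear features from Lipschitz concentration of the underlying vector. Hu and Lu \cite{HL} used the Gaussian Poincar\'e inequality for quadratic forms in spherical harmonics. Our Lemma~\ref{lem:var} belongs to this family. It is applied to the column of $A$ itself, whose length is $n-1$ whatever the degree of the kernel, and it needs only fourth moments. The practice of proving an equation for the expected Stieltjes transform with the help of Poincar\'e-type variance bounds is developed in \cite{PS}. The arguments in the appendices are standard.

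What we add is the combination of Lemma~\ref{lem:var} with the linear equations \eqref{eq:closed}. It treats low, critical and high degrees together, with no re-expansion of the minor and no linearization.

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Outline of the Proof}

Throughout this section $f_d$ is given by \eqref{eq:poly}. We write $G=(A-z)^{-1}$ and $s=s_A(z)$, and we set $\bs=\EE s$ and $\bu_k=\EE u_k$, with $u_k$ as in \eqref{eq:u}. Theorems~\ref{thm:main} and \ref{thm:finite} follow from the next estimate and the stability of the equation.

\begin{proposition}\label{prop:eq}
For all $n$ and $d$, we have $|1/\bs+z+R_{n,d}(\bs)|\le C\delta$.
\end{proposition}

We compute the conditional mean of the Schur complement in Section~\ref{sec:mean}, bound its variance in Section~\ref{sec:var}, and combine the two in Section~\ref{sec:close}. First we record some a priori bounds. Since $\EE q_k(\xi)^2=1$ and $\|G\|_\Fr\le\sqrt n/\eta$,
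\begin{equation}\label{eq:apriori}
\EE\|A_k\|_\Fr^2\le n,\qquad|s|\le1/\eta,\qquad\EE|u_k|^2\le1/\eta^2 .
\end{equation}
Let $\lambda_i$ be the eigenvalues of $A$. We have $\tr A=0$ and $\EE\tr A^2\le n\sum_k\mu_k^2$, so Jensen's inequality gives
\begin{equation}\label{eq:im}
\im\bs=\EE\,\frac1n\sum_i\frac{\eta}{|\lambda_i-z|^2}\ge\frac{\eta}{\sum_k\mu_k^2+|z|^2}\ge c .
\end{equation}
For real $t$, taking imaginary parts gives both $|1+t\bs|\ge|t|\im\bs$ and $|1+t\bs|=|\bs|\,|t+1/\bs|\ge\im\bs/|\bs|\ge\eta\im\bs$. Therefore
\begin{equation}\label{eq:denom}
|1+t\bs|\ge c\,(1+|t|)\qquad\text{for all }t\in\R .
\end{equation}

\subsection{Schur Complement: the Mean}\label{sec:mean}

A superscript $[n]$ on $A$ or $A_k$ denotes deletion of the last row and column, and $G\mn=(A\mn-z)^{-1}$. These matrices do not depend on $x_n$. For a real polynomial $\varphi$, let
\[
a[\varphi]=n^{-1/2}\big(\varphi(\xi_j)\big)_{j<n}\in\R^{n-1},\qquad\xi_j=\sqrt d\,x_n\tran x_j .
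\]
Thus $a=a[f_d]$ and $a_k=a[q_k]$ are the last columns of $A$ and $A_k$, with the diagonal entry removed. Put
\[
Q=a\tran G\mn a,\qquad Q_k=a\tran G\mn a_k .
\]
Since $a$ is real, $\im Q\ge0$. Let $\widehat G$ be $G\mn$ padded with a zero row and column. The block inversion formula reads
\begin{equation}\label{eq:schur}
G_{nn}=-\frac1{z+Q},\qquad G=\widehat G+G_{nn}\,vv\tran,\qquad v=\begin{pmatrix}-G\mn a\\1\end{pmatrix}.
\end{equation}
In particular, the last row of $G$ is $G_{nn}v\tran$. As $G\mn$ is symmetric and $(A_k)_{nn}=0$, we obtain
\begin{equation}\label{eq:row}
(GA_k)_{nn}=-G_{nn}Q_k .
\end{equation}

\begin{lemma}\label{lem:mean}
We have $\EE_nQ_k=\mu_ks+t_ku_k+e_k$, where $\EE|e_k|\le2(|\mu_k|+|t_k|)/(\eta\sqrt n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:repro}, the $(i,j)$ entry of $\EE_n[a_ka\tran]$ is $\mu_k\,q_k(\sqrt d\,x_i\tran x_j)/(n\sqrt{N_k})$. Since $q_k(\sqrt d)=\sqrt{N_k}$, this means that
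\[
\EE_n[a_ka\tran]=\frac1n\big(\mu_kI+t_kA_k\mn\big),\qquad\text{and hence}\qquad\EE_nQ_k=\frac1n\tr\big[\widehat G\,(\mu_kI+t_kA_k)\big].
\]
Thus $e_k=\frac1n\tr[(\widehat G-G)(\mu_kI+t_kA_k)]$. By \eqref{eq:schur}, the matrix $\widehat G-G$ has rank one, so $\|\widehat G-G\|_\Fr=\|\widehat G-G\|_\op\le2/\eta$. It follows that
\[
|e_k|\le\frac{2}{n\eta}\big(|\mu_k|\sqrt n+|t_k|\,\|A_k\|_\Fr\big).
\]
Take expectations and use \eqref{eq:apriori}.
\end{proof}

\subsection{Schur Complement: the Variance}\label{sec:var}

\begin{lemma}\label{lem:var}
Let $\varphi,\psi$ be real polynomials. Let $M$ be a complex $(n-1)\times(n-1)$ matrix that depends only on $x_1,\dots,x_{n-1}$ and satisfies $\|M\|_\op\le1$. Then $F=a[\varphi]\tran M\,a[\psi]$ satisfies
\[
\EE\Var_nF\le4\delta\,\big(\|\varphi'\|_4\|\psi\|_4+\|\varphi\|_4\|\psi'\|_4\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\nabla$ be the gradient on the sphere with respect to $x_n$, and let $P=I-x_nx_n\tran$. Then $\nabla\varphi(\xi_j)=\sqrt d\,\varphi'(\xi_j)Px_j$. Let $V_\varphi$ be the $d\times(n-1)$ matrix with columns $\sqrt{d/n}\,\varphi'(\xi_j)Px_j$. The product rule gives $\nabla F=V_\varphi M\,a[\psi]+V_\psi M\tran a[\varphi]$, so
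\begin{equation}\label{eq:grad}
\|\nabla F\|\le\|V_\varphi\|_\op\|a[\psi]\|+\|V_\psi\|_\op\|a[\varphi]\| .
\end{equation}

The matrix $M$ no longer appears, so we may estimate the right side by conditioning on $x_n$ instead. Write
\[
V_\varphi V_\varphi\tran=\frac1n\sum_{j<n}Z_j,\qquad Z_j=d\,\varphi'(\xi_j)^2\,(Px_j)(Px_j)\tran,\qquad\|Z_j\|_\Fr=\tr Z_j\le d\,\varphi'(\xi_j)^2 .
\]
Given $x_n$, the $Z_j$ are independent and identically distributed, and each $\xi_j$ has the law of $\xi$. The conditional mean of $Z_j$ annihilates $x_n$ and commutes with every orthogonal map fixing $x_n$. It therefore equals $\beta P$ for some $\beta\ge0$. Taking traces gives $(d-1)\beta\le d\,\|\varphi'\|_2^2$, so $\beta\le2\|\varphi'\|_4^2$. By conditional independence,
\[
\EE\,\Big\|\frac1n\sum_{j<n}(Z_j-\beta P)\Big\|_\Fr^2\le\frac1n\,\EE\|Z_1\|_\Fr^2\le\frac{d^2}n\,\|\varphi'\|_4^4 .
\]
Since $\|V_\varphi\|_\op^2\le\beta+\|\frac1n\sum_{j<n}(Z_j-\beta P)\|_\Fr$, we get the first of the two bounds
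\[
\big(\EE\|V_\varphi\|_\op^4\big)^{1/2}\le\Big(2+\frac d{\sqrt n}\Big)\|\varphi'\|_4^2,\qquad\big(\EE\|a[\psi]\|^4\big)^{1/2}\le\|\psi\|_4^2 .
\]
The second is Minkowski's inequality applied to $\|a[\psi]\|^2=\frac1n\sum_{j<n}\psi(\xi_j)^2$. The same bounds hold with $\varphi$ and $\psi$ exchanged. Applying the Minkowski and Cauchy--Schwarz inequalities to \eqref{eq:grad} now gives
\[
\EE\|\nabla F\|^2\le\Big(2+\frac d{\sqrt n}\Big)\big(\|\varphi'\|_4\|\psi\|_4+\|\varphi\|_4\|\psi'\|_4\big)^2 .
\]
The Poincar\'e inequality \eqref{eq:poincare} states that $\Var_nF\le\EE_n\|\nabla F\|^2/(d-1)$. As $(2+d/\sqrt n)/(d-1)\le4\delta$, the lemma follows.
\end{proof}

We apply the lemma with $M=\eta G\mn$, $\varphi=f_d$, and $\psi$ equal to $f_d$ or $q_k$. The norms involved are bounded uniformly in $d$ by \eqref{eq:L4}, so
\begin{equation}\label{eq:varQ}
\EE\Var_nQ\le C\delta,\qquad\EE\Var_nQ_k\le C\delta .
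\end{equation}

\subsection{Closing the Equations}\label{sec:close}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
The points are exchangeable, so $\bu_k=\EE(GA_k)_{nn}$. By \eqref{eq:row} and Lemma~\ref{lem:mean},
\begin{equation}\label{eq:three}
-\bu_k=\EE\big[G_{nn}(Q_k-\EE_nQ_k)\big]+\EE[G_{nn}e_k]+\EE\big[G_{nn}(\mu_ks+t_ku_k)\big].
\end{equation}

The first term is a conditional covariance. It does not change if we subtract from $G_{nn}$ the quantity $\Gamma=-1/(z+\EE_nQ)$, which does not depend on $x_n$. Both $z+Q$ and $z+\EE_nQ$ have imaginary part at least $\eta$, so $|G_{nn}-\Gamma|\le\eta^{-2}|Q-\EE_nQ|$. By Cauchy--Schwarz and \eqref{eq:varQ}, the first term has modulus at most
\[
\eta^{-2}\big(\EE\Var_nQ\big)^{1/2}\big(\EE\Var_nQ_k\big)^{1/2}\le C\delta .
\]

The second term has modulus at most $C(1+|t_k|)/\sqrt n$, by Lemma~\ref{lem:mean} and $|G_{nn}|\le1/\eta$.

In the third term, $s$ and $u_k$ are symmetric functions of $x_1,\dots,x_n$. We may therefore replace $G_{nn}$ by any $G_{ii}$, and hence by their average $s$. Lemma~\ref{lem:pert}(a) gives $\EE|s-\bs|^2\le C/n$. By Cauchy--Schwarz and \eqref{eq:apriori}, replacing this factor $s$ by $\bs$ costs at most $C(1+|t_k|)/\sqrt n$. What remains is $\bs(\mu_k\bs+t_k\bu_k)$.

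Altogether, \eqref{eq:three} becomes
\begin{equation}\label{eq:closed}
\big|(1+t_k\bs)\,\bu_k+\mu_k\bs^2\big|\le C(1+|t_k|)\,\delta .
\end{equation}
Although $t_k$ may be large, the factor $1+|t_k|$ disappears when we divide by $1+t_k\bs$ and use \eqref{eq:denom}:
\[
\bu_k=-\frac{\mu_k\bs^2}{1+t_k\bs}+O(\delta).
\]
Taking expectations in \eqref{eq:sum} now gives $1+z\bs=-\bs R_{n,d}(\bs)+O(\delta)$. It remains to divide by $\bs$, whose modulus is at least $c$ by \eqref{eq:im}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:finite}}

Lemma~\ref{lem:stab} gives existence and uniqueness of $m$ and $m_{n,d}$. Theorem~\ref{thm:finite} follows from that lemma and Proposition~\ref{prop:eq}.

Now assume $n/d^\ell=\kappa+O(d^{-1/2})$. Then $n\ge cd$, so $\delta=O(d^{-1/2})$. We evaluate the terms of $R_{n,d}(\bs)$ using $N_k=(d^k/k!)(1+O(1/d))$. For $k<\ell$, the bound \eqref{eq:denom} gives
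\[
\Big|\frac{\mu_k^2\,\bs}{1+t_k\bs}\Big|\le C|\mu_k|\sqrt{N_k/n}=O(d^{-1/2}).
\]
For the other degrees, $t_\ell=\gamma_b+O(d^{-1/2})$ and $t_k=O(d^{-1/2})$ when $k>\ell$. The function $t\mapsto\bs/(1+t\bs)$ has derivative bounded by $C$ on $\R$, again by \eqref{eq:denom}. Hence
\[
R_{n,d}(\bs)=\frac{\gamma_a\bs}{1+\gamma_b\bs}+\gamma_c\bs+O(d^{-1/2}).
\]
By Proposition~\ref{prop:eq}, $\bs$ satisfies \eqref{eq:m} with error $O(d^{-1/2})$, and Lemma~\ref{lem:stab} proves Theorem~\ref{thm:main}(a). For large $d$, part (a) and Lemma~\ref{lem:pert}(a) give
\[
\PP\big(|s-m|\ge d^{-1/2+\varepsilon}\big)\le\PP\big(|s-\bs|\ge\tfrac12d^{-1/2+\varepsilon}\big)\le4\exp(-cd^{2\varepsilon}).
\]
This proves (b), and the Borel--Cantelli lemma gives $s_A\to m$ almost surely.

The claim about $B$ concerns Gaussian matrices only. We use the following special case of \cite[Theorem 1.1]{SB}.
\begin{quote}
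Let $W$ be $N\times n$ with independent standard normal entries, where $N/n\to\rho\in(0,\infty)$, and let $t=t(n)$ be real with $t\to\gamma$. Let $H$ be real symmetric and independent of $W$. Suppose that its empirical spectral distribution converges weakly, almost surely, to a deterministic probability measure with Stieltjes transform $m_0$. Then the Stieltjes transform of $H+\frac tnW\tran W$ converges almost surely to a limit $m_*\in\C_+$ that satisfies $m_*=m_0\big(z-\rho\gamma/(1+\gamma m_*)\big)$.
\end{quote}
The matrix $B$ has this form, with $t=\mu_\ell\sqrt{n/N}$, $\gamma=\gamma_b$, $\rho=1/(\ell!\kappa)$, and $H=\sum_{k>\ell}\mu_kB_k-\mu_\ell\sqrt{N/n}\,I$. The scalar $\mu_\ell\sqrt{N/n}$ tends to $\rho\gamma_b$. By Wigner's theorem \cite{PS}, the limit law of $H$ is the semicircle law of variance $\gamma_c$ centered at $-\rho\gamma_b$, which is a point mass if $\gamma_c=0$. Thus
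\[
\frac1{m_0(\zeta)}+\zeta+\rho\gamma_b+\gamma_cm_0(\zeta)=0\qquad(\zeta\in\C_+).
\]
Substituting $\zeta=z-\rho\gamma_b/(1+\gamma_bm_*)$ and using $\rho\gamma_b^2=\gamma_a$, we find that $m_*$ solves \eqref{eq:m}. So $m_*=m$, which completes the proof of (c). \qed

\section{Gaussian Data}\label{sec:gauss}

Let $g_1,\dots,g_n$ be independent $\mathcal N(0,I/d)$ vectors, and let $J$ be the matrix \eqref{eq:A} with $g_i$ in place of $x_i$. Let $\breve w_d$ be the density of $\breve\xi=\sqrt d\,g_1\tran g_2$. The next result recovers the Gaussian versions of the equivalence principle in \cite[Section 5]{LY}.

\begin{theorem}\label{thm:gauss}
Theorem~\ref{thm:main} holds with $J$ in place of $A$. So does Theorem~\ref{thm:general}, provided $w_d$ is replaced by $\breve w_d$ in Assumption~\ref{as:f}.
\end{theorem}

\begin{proof}
Write $g_i=\nu_ix_i$, where $\nu_i=\|g_i\|$ is independent of the uniform point $x_i$. Then $\breve\xi=\nu_1\nu_2\xi$. For each fixed integer $b\ge0$, we have $\EE\nu_1^{2b}=1+O(1/d)$ by \eqref{eq:moments}. Since $|y^b-1|\le|y^{2b}-1|$ for $y\ge0$,
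\begin{equation}\label{eq:radial}
\EE(\breve\xi^b-\xi^b)^2\le\EE\xi^{2b}\,\Big[(\EE\nu_1^{4b})^2-2(\EE\nu_1^{2b})^2+1\Big]=O(1/d).
\end{equation}
The polynomial \eqref{eq:poly} has bounded degree and bounded coefficients, so $\EE(f_d(\breve\xi)-f_d(\xi))^2=O(1/d)$. Lemma~\ref{lem:pert}(b) gives $|\EE s_J-\EE s_A|=O(d^{-1/2})$, which proves part (a) of Theorem~\ref{thm:main} for $J$. Parts (b) and (c) follow as before, because Lemma~\ref{lem:pert} holds for any data distribution.

Apart from Assumption~\ref{as:f}, the proof of Theorem~\ref{thm:general} used the data distribution only through Theorem~\ref{thm:main}(a) and the convergence of the moments of $w_d$. By \eqref{eq:radial}, the moments of $\breve w_d$ also converge to those of $w$. The same proof therefore applies to $J$.
\end{proof}

\section{Summary and Discussion}\label{sec:summary}

The equivalence principle follows from two properties of the sphere. The addition theorem expresses the conditional covariance of a column of $A$ through the matrices $A_k$, so the equations for the traces $u_k$ close. The spectral gap makes the Schur complement concentrate. Neither property involves the relation between $n$ and $d$.

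The argument is confined to the global scale. It does not locate the extreme eigenvalues, and so it does not replace the operator norm estimates of \cite{LY} where those are wanted for their own sake. Nor does it recover the universality theorem of \cite{DLMY}, since rotation invariance is used in both Lemma~\ref{lem:mean} and Lemma~\ref{lem:var}.

\appendix

\section{Gegenbauer Polynomials and the Sphere}\label{app:sphere}

We use the following facts on spherical harmonics; see \cite[Chapter 1]{DX}.

\emph{Addition theorem}: The harmonics of degree $k$ form a space of dimension $N_k=(d^k/k!)(1+O(1/d))$, and harmonics of different degrees are orthogonal. If $(Y_{k,\alpha})_{\alpha\le N_k}$ is a real orthonormal basis with respect to the uniform probability measure, then
\[
q_k(\sqrt d\,x\tran y)=\frac1{\sqrt{N_k}}\sum_\alpha Y_{k,\alpha}(x)Y_{k,\alpha}(y),\qquad q_k(\sqrt d)=\sqrt{N_k}.
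\]
Consequently, for fixed $y,y'\in\sph$ and uniform $x$,
\begin{equation}\label{eq:repro}
\EE\big[q_j(\sqrt d\,x\tran y)\,q_k(\sqrt d\,x\tran y')\big]=\begin{cases}N_k^{-1/2}\,q_k(\sqrt d\,y\tran y')&\text{if }j=k,\\0&\text{if }j\ne k.\end{cases}
\end{equation}

\emph{Poincar\'e inequality}: The harmonics span $L^2(\sph)$, and those of degree $k$ are eigenfunctions of the spherical Laplacian with eigenvalue $-k(k+d-2)$. Hence every smooth $F:\sph\to\C$ satisfies
\begin{equation}\label{eq:poincare}
\EE|F-\EE F|^2\le\frac1{d-1}\,\EE\|\nabla F\|^2 .
\end{equation}

\emph{Moments}: Let $\nu$ be the norm of an $\mathcal N(0,I/d)$ vector independent of $\xi$. Then $d\nu^2$ is chi-squared with $d$ degrees of freedom, and $\nu\xi$ is standard normal. The odd moments of $\xi$ vanish, and
\begin{equation}\label{eq:moments}
\EE\nu^{2b}=\prod_{i=0}^{b-1}\Big(1+\frac{2i}d\Big),\qquad\EE\xi^{2b}=\frac{(2b-1)!!}{\EE\nu^{2b}} .
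\end{equation}
So every moment of $\xi$ converges to the corresponding Gaussian moment. The Gram--Schmidt procedure expresses the coefficients of $q_k$ as continuous functions of the first $2k$ moments, so these coefficients converge to those of $h_k$. In particular,
\begin{equation}\label{eq:L4}
\sup_{d\ge3}\big(\|q_k\|_4+\|q_k'\|_4\big)<\infty\qquad\text{for each }k.
\end{equation}

\section{Concentration and Perturbation of Stieltjes Transforms}

McDiarmid's inequality \cite{McD} states the following. If a real function $X$ of $n$ independent variables changes by at most $b$ when any one variable is changed, then $\PP(|X-\EE X|\ge r)\le2\exp(-2r^2/(nb^2))$.

\begin{lemma}\label{lem:pert}
Let $y_1,\dots,y_n$ be independent and identically distributed, and let $K,K'$ be real symmetric measurable kernels. Let $S,S'$ be the matrices with zero diagonal and off-diagonal entries $K(y_i,y_j)/\sqrt n$ and $K'(y_i,y_j)/\sqrt n$.
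\begin{enumerate}
\item[(a)] For $r>0$, we have $\PP(|s_S-\EE s_S|\ge r)\le4e^{-n\eta^2r^2/16}$. Consequently $\EE|s_S-\EE s_S|^2\le64/(n\eta^2)$.
\item[(b)] We have $|\EE s_S-\EE s_{S'}|\le\eta^{-2}\big[\EE(K(y_1,y_2)-K'(y_1,y_2))^2\big]^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the identity $(S-z)^{-1}-(S'-z)^{-1}=(S-z)^{-1}(S'-S)(S'-z)^{-1}$.

(a) Changing one $y_i$ changes $S$ by a matrix of rank at most two. The resolvent then changes by a matrix of rank at most two and operator norm at most $2/\eta$. So $s_S$ changes by at most $4/(n\eta)$. Apply McDiarmid's inequality to the real and imaginary parts at level $r/\sqrt2$. Integrating the tail gives the variance bound.

(b) The identity gives $|s_S-s_{S'}|\le\|S-S'\|_\Fr/(\eta^2\sqrt n)$. Moreover, $\EE\|S-S'\|_\Fr^2=(n-1)\,\EE(K(y_1,y_2)-K'(y_1,y_2))^2$.
\end{proof}

\section{Stability of the Self-Consistent Equation}

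\begin{lemma}\label{lem:stab}
Let $R(m)=\sum_k\alpha_km/(1+t_km)$ be a finite sum with $\alpha_k\ge0$ and $t_k\in\R$. For every $z\in\C_+$, the equation $1/m+z+R(m)=0$ has exactly one solution $m\in\C_+$, and $|m|\le1/\eta$. Moreover, every $s\in\C_+$ with $|s|\le1/\eta$ satisfies
\[
|s-m|\le\frac4{\eta^2}\,\Big|\frac1s+z+R(s)\Big| .
\]
\end{lemma}

\begin{proof}
For $m\in\C_+$, we have $\im R(m)=r(m)^2\im m$, where $r(m)=(\sum_k\alpha_k|1+t_km|^{-2})^{1/2}$.

\emph{Existence.} The rational function $T(m)=-1/(z+R(m))$ maps $\C_+$ into the closed half-disc $\{|m|\le1/\eta,\ \im m\ge0\}$. Being bounded on $\C_+$, it has no real poles. It therefore maps the half-disc continuously into itself and has a fixed point there, by Brouwer's theorem. No real $m$ is fixed: either $R(m)$ is finite and $\im T(m)>0$, or $m$ is a pole of $R$ and $T(m)=0\ne m$. The fixed point is thus a solution in $\C_+$ with $|m|\le1/\eta$.

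\emph{Uniqueness and stability.} Put $\Phi(m)=-1/m-R(m)$. Suppose that $m_1,m_2\in\C_+$ and $\eta_i=\im\Phi(m_i)>0$, and write $r_i=r(m_i)$. Then
\[
\eta_i=\big(|m_i|^{-2}-r_i^2\big)\im m_i .
\]
This gives first $\eta_i\le1/\im m_i$, and then $|m_i|^{-2}=r_i^2+\eta_i/\im m_i\ge r_i^2+\eta_i^2$. Next,
\[
\Phi(m_1)-\Phi(m_2)=(m_1-m_2)\Big[\frac1{m_1m_2}-\sum_k\frac{\alpha_k}{(1+t_km_1)(1+t_km_2)}\Big].
\]
By two applications of Cauchy--Schwarz, the bracket has modulus at least
\[
\sqrt{(r_1^2+\eta_1^2)(r_2^2+\eta_2^2)}-r_1r_2\ge\eta_1\eta_2 .
\]
Hence $|m_1-m_2|\le|\Phi(m_1)-\Phi(m_2)|/(\eta_1\eta_2)$. Since the equation reads $\Phi(m)=z$, this proves uniqueness.

Finally, let $\omega=1/s+z+R(s)=z-\Phi(s)$. If $|\omega|\le\eta/2$, then $\im\Phi(s)\ge\eta/2$, and the last bound gives $|s-m|\le2|\omega|/\eta^2$. If $|\omega|>\eta/2$, then $|s-m|\le2/\eta\le4|\omega|/\eta^2$.
\end{proof}

\end{document}
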